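\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title[Colliding ground states in a degenerate chemotaxis system]{Infinite time and type II blowup for a degenerate chemotaxis system with indirect signal production via colliding ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unbounded solutions are constructed, together with their rates, for the fully parabolic chemotaxis system with indirect signal production and critical degenerate diffusion, in every dimension $d\ge5$. They consist of $N$ ground states at the vertices of a regular polygon. When their mass is $N$ times the critical mass, the ground states collide. The collision is a finite time blowup of type II for some $N$, and takes an infinite time for all large $N$, although the energy is negative and tends to $-\infty$. Doubly exponential growth occurs for $d=6$ and $N=13$. Nearby masses lead to type I blowup, at one point below the threshold and at $N$ points above it. The proof combines modulation with the dissipation of a Liapunov functional.
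\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Let $d\ge5$ and $m=2-4/d$. We describe several families of unbounded solutions to
\begin{equation}\label{DCI}
\left\{
\begin{aligned}
&\partial_tu=\dv(\nabla u^m-u\nabla v), & t>0,\ &x\in\Rd,\\
&\partial_tv=\Delta v-v+w, & t>0,\ &x\in\Rd,\\
&\partial_tw=\Delta w-w+u, & t>0,\ &x\in\Rd,\\
&(u,v,w)(0)=(u_0,v_0,w_0), & &x\in\Rd.
\end{aligned}\right.
\end{equation}
Here $u$ is a density of cells with constant mass $M=\|u_0\|_1$. The cells release a substance $w$, which produces the attractant $v$. For this value of $m$, diffusion and attraction scale alike and there is a critical mass. To define it, set $\alpha:=d-4=d(m-1)$ and let $\Gamma(x)=c_d|x|^{-\alpha}$ be the fundamental solution of $\Delta^2$. Then $M^*$ is the largest constant such that
\begin{equation}\label{HLS}
\frac12\int u\,(\Gamma*u)\le\frac1{m-1}\Big(\frac{\|u\|_1}{M^*}\Big)^{4/d}\|u\|_m^m,\qquad u\in(L^1_+\cap L^m)(\Rd).
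\end{equation}
For $M<M^*$, Mimura \cite{Mim} obtains global weak solutions when $d\ge6$, and Hosono \& Lauren\c cot \cite{HoLa} obtain global bounded ones for all $d\ge5$. For $M>M^*$, the Liapunov functional
\begin{equation*}
\mathcal L[u,v,w]:=\frac{\|u\|_m^m}{m-1}-\int uv+\frac{\|Av\|_2^2}2+\frac{\|w-Av\|_2^2}2,\qquad A:=1-\Delta,
\end{equation*}
has no lower bound. Finite time blowup for large masses is anticipated in \cite{HoLa}, where the existence and nature of singularities are left open.

In related models, sufficiently negative energy makes radial solutions blow up in finite time. For the fully parabolic Keller-Segel system, this is shown by Winkler \cite{Win} with linear diffusion and $d\ge3$, and by Lauren\c cot \& Mizoguchi \cite{LaMi} with critical degenerate diffusion and $d\in\{3,4\}$. In the latter case any negative energy suffices in the whole space. For~\eqref{DCI} with $m=1$, Fujie \& Senba \cite{FuSe17,FuSe19} found the Liapunov functional and the critical mass for $d=4$, and obtained solutions which blow up in finite or infinite time. Mao, Liu \& Li \cite{MLL25,MLL26} recently proved that the time is finite for radial solutions with low energy in a ball, for all $d\ge4$. Infinite time blowup is known in other situations, such as the planar parabolic-elliptic system with critical mass \cite{BCM}, or models in which $w$ does not diffuse \cite{TaWi,LaWa}.

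One might therefore expect every solution to~\eqref{DCI} with negative energy to blow up in finite time. We show that this fails in every dimension $d\ge5$. We also show that finite time blowup does occur, with two different kinds of rates, and that every large multiple of $M^*$ is a threshold for the dynamics. We work with the following solutions.

\begin{definition}\label{def.s}
Consider non-negative initial data
\begin{equation}\label{data}
u_0\in C_c(\Rd),\qquad v_0\in(W^{2,2}\cap W^{2,\infty})(\Rd),\qquad w_0\in(L^2\cap L^\infty)(\Rd).
\end{equation}
A solution to~\eqref{DCI} on $[0,T)$ is a triple $(u,v,w)$ with the following properties. On $[0,T']\times\Rd$, for each $T'<T$, the function $u$ is non-negative, continuous and compactly supported, and $\nabla u^m$ is square integrable. Moreover $u(0)=u_0$, the first equation holds in the sense of distributions, and
\begin{equation}\label{Duh}
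\begin{split}
w(t)&=e^{-tA}w_0+\int_0^te^{-rA}u(t-r)\,dr,\\
v(t)&=e^{-tA}(v_0+tw_0)+\int_0^tre^{-rA}u(t-r)\,dr.
\end{split}
\end{equation}
\end{definition}

There is a unique maximal solution, and $u$ is unbounded if its existence time $T$ is finite, see Proposition~\ref{prop.A}. We say that a finite time blowup is of \emph{type I} if $(T-t)^{d/2}\|u(t)\|_\infty$ is bounded, and of \emph{type II} otherwise. The type I rate is that of a fixed mass concentrating at the parabolic scale $\sqrt{T-t}$.

Our solutions are built from a ground state. By Calvez, Carrillo \& Hoffmann \cite[Sections~2--3]{CCH}, equality holds in~\eqref{HLS} for a radial, non-increasing, continuous and compactly supported function $Q$ with mass $M^*$, and $\nabla Q^m=Q\nabla V$ with $V:=\Gamma*Q$. We fix such a $Q$, dilated so that its support is the closed unit ball. Since $V$ is radial and $\Delta V<0$, its radial derivative is negative away from the origin. If $\mu>0$ denotes its value on the unit sphere, then
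\begin{equation*}
Q=f(\Psi),\qquad\Psi:=V-\mu,\qquad f(r):=\Big(\frac{m-1}m\,r_+\Big)^{1/(m-1)}.
\end{equation*}
We further set
\begin{equation*}
P(y):=\int_{|y|}^\infty rQ(r)\,dr,\qquad Z:=\alpha V+y\cdot\nabla V,\qquad J:=\int PZ,\qquad c_0:=\frac1J\int PV,
\end{equation*}
both constants being positive by~\eqref{id}. For $N\ge2$, let
\begin{equation}\label{gam}
\gamma_N:=\frac{\mu\|P\|_1}{2J}\,\frac{\Sigma_{\alpha+2}(N)}{\Sigma_\alpha(N)},\qquad\Sigma_k(N):=\sum_{j=1}^{N-1}\sin^{-k}\frac{\pi j}N.
\end{equation}
With $n_j:=\big(\cos\frac{2\pi(j-1)}N,\sin\frac{2\pi(j-1)}N,0,\dots,0\big)$, a polygon of ground states is
\begin{equation*}
\bar Q_{\lambda,R}(x):=\sum_{j=1}^N\lambda^{-d}Q\Big(\frac{x-Rn_j}\lambda\Big).
\end{equation*}
Given $M$, $\lambda_0$ and $R_0$, put $\varrho:=M/(NM^*)$ and $\Psi_j(x):=\lambda_0^{-\alpha}\Psi((x-R_0n_j)/\lambda_0)$. We consider data~\eqref{data} such that
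\begin{equation}\label{adm}
\begin{gathered}
\|u_0\|_1=M,\qquad\varrho\sum_{j=1}^Nf(\Psi_j-1)\le u_0\le\varrho\sum_{j=1}^Nf(\Psi_j+1),\\
\|v_0-\varrho A^{-2}\bar Q_{\lambda_0,R_0}\|_{W^{2,2}\cap W^{2,\infty}}+\|w_0-\varrho A^{-1}\bar Q_{\lambda_0,R_0}\|_{L^2\cap L^\infty}\le1.
\end{gathered}
\end{equation}
We call them \emph{symmetric} if they are invariant under all orthogonal maps preserving $\{n_1,\dots,n_N\}$. An example is $u_0=\varrho\bar Q_{\lambda_0,R_0}$, $w_0=A^{-1}u_0$, $v_0=A^{-2}u_0$. Below, $g\asymp h$ means that $g/h$ stays between two positive constants, and $g\approx h$ means that $g/h$ has a finite positive limit as $t\to T$.

\begin{theorem}\label{thm.1}
Let $d\ge5$, let $N\ge2$ satisfy $\gamma_N>1$, and set $\chi:=\alpha(\gamma_N-1)-2$. For every sufficiently small $\delta_0>0$, there is $\epsilon_0>0$ with the following property. Assume that $\lambda_0>0$, $\lambda_0+|M-NM^*|<\epsilon_0$ and $R_0=\lambda_0/\delta_0$, and consider symmetric data satisfying~\eqref{data} and~\eqref{adm}. Then $\mathcal L[u_0,v_0,w_0]<0$, and there are positive functions $\lambda,R\in C^1([0,T))$, with $\lambda(t)\to0$ as $t\to T$, such that
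\begin{equation*}
\operatorname{supp}u(t)\subset\bigcup_{j=1}^N\bar B_{2\lambda(t)}(R(t)n_j),\qquad\|u(t)\|_\infty\asymp\lambda(t)^{-d}.
\end{equation*}
In addition:
\begin{itemize}
\item[\textbf{(b1)}] If $M>NM^*$, then $T<\infty$, $\lambda\asymp\sqrt{T-t}$ and $R$ has a positive limit (type~I blowup at $N$ points).
\item[\textbf{(b2)}] If $M<NM^*$, then $T<\infty$ and $\lambda\asymp R\asymp\sqrt{T-t}$ (type~I blowup at one point).
\item[\textbf{(b3)}] If $M=NM^*$, then, as $t\to T$,
\begin{equation*}
R\to0,\qquad\lambda/R\to0,\qquad\lambda^d\|u-\bar Q_{\lambda,R}\|_\infty\to0,\qquad\mathcal L[u,v,w]\to-\infty,
\end{equation*}
and
\begin{equation*}
\begin{array}{llll}
T<\infty,&\lambda\approx(T-t)^{\gamma_N/|\chi|},&R\approx(T-t)^{1/|\chi|}&\text{if }\chi<0,\\[.5ex]
T=\infty,&\log(1/\lambda)\approx e^{\alpha c_0t},&\log(1/R)\approx e^{\alpha c_0t}&\text{if }\chi=0,\\[.5ex]
T=\infty,&\lambda\approx e^{-(\alpha+2)c_0t/\chi},&R\approx e^{-\alpha c_0t/\chi}&\text{if }\chi>0.
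\end{array}
\end{equation*}
\end{itemize}
\end{theorem}

When $\chi<0$, we have $\gamma_N/|\chi|>1/2$, so that the blowup in~\textbf{(b3)} is of type II. Although $Q$ is not explicit, one can show that these regimes do occur.

\begin{theorem}\label{thm.2}
Let $d\ge5$. Then $\gamma_N\to\infty$ as $N\to\infty$, and $1<\gamma_N<1+2/\alpha$ for at least one $N$. Consequently, \eqref{DCI} has global unbounded solutions with negative energy, as well as solutions with type I blowup and solutions with type II blowup. For $d=6$,
\begin{equation*}
\gamma_N=\frac{N^2+11}{90}.
\end{equation*}
\end{theorem}

Thus, for $d=6$, the solutions in~\textbf{(b3)} satisfy
\begin{equation*}
\|u(t)\|_\infty\approx(T-t)^{-3(N^2+11)/(169-N^2)}\qquad\text{for }9\le N\le12.
\end{equation*}
They are global with doubly exponential growth for $N=13$, and global with exponential growth for $N\ge14$. The solutions in~\textbf{(b3)} require an exact value of the mass, and we do not claim stability under perturbations which break the symmetry. For comparison, the same proof describes the collapse of one ground state, for which no symmetry is needed.

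\begin{proposition}\label{prop.3}
Let $M-M^*>0$ be sufficiently small, and then let $\lambda_0>0$ be sufficiently small. For all data satisfying~\eqref{data} and~\eqref{adm} with $N=1$ and $R_0=0$, one has $T<\infty$ and $\|u(t)\|_\infty\asymp(T-t)^{-d/2}$, and $u(t)$ converges to a Dirac mass of weight $M$.
\end{proposition}

Theorem~\ref{thm.1} comes from the fact that $(\lambda,R)$ approximately solves
\begin{equation}\label{ODE}
\lambda\frac{d\lambda}{dt}=c_0\lambda^2-b-\gamma_Na\Big(\frac\lambda R\Big)^{\alpha+2},\qquad\frac{\lambda^2}R\frac{dR}{dt}=-a\Big(\frac\lambda R\Big)^{\alpha+2},
\end{equation}
where
\begin{equation}\label{ab}
a:=\frac{\alpha c_dM^*\Sigma_\alpha(N)}{2^{\alpha+1}\mu},\qquad b:=\frac{\alpha\mu}{2J}\Big(\frac MN-M^*\Big).
\end{equation}
The term $c_0\lambda^2$ is due to the degradation of the signals. The term containing $\gamma_N$ is due to indirect production: unlike the Newtonian kernel, $\Gamma$ is strictly superharmonic, so each aggregate compresses the others while attracting them. Narrower aggregates move more slowly, and a strong compression postpones the collision to infinite time.

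Precise constructions of chemotactic collapse go back to Herrero \& Vel\'azquez \cite{HeVe}. The works closest in spirit to ours are those of Collot, Ghoul, Masmoudi \& Nguyen \cite{CGMN}, who construct a collision of two solitons for the planar parabolic-elliptic Keller-Segel system, and of Martel \& Rapha\"el \cite{MaRa}, who use interacting solitons on a regular polygon to produce new blowup rates for the mass critical Schr\"odinger equation. We share with them the modulation method and the polygonal configuration. We control the error by energy and dissipation, an idea familiar from the slow motion of gradient flows \cite{OtRe}.

There are three main points in the proof. First, degenerate diffusion confines the cells near the vertices, so that each aggregate keeps its mass exactly. Second, the dissipation controls the square of the distance to the polygon, integrated over the long time needed for $\lambda$ and $R$ to change. Third, the signal equations have two test functions for which every error term is either quadratic, a time derivative, or of lower order. No refined approximate solution is needed.

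Section~\ref{sec.2} contains the properties of $Q$ and the study of $\gamma_N$. We justify~\eqref{ODE} in Section~\ref{sec.3} and conclude in Section~\ref{sec.4}. Local well-posedness and kernel estimates are in the appendix.

\section{The ground state}\label{sec.2}

Let $B:=B_3(0)$, let $E:=-\Delta\Gamma=2\alpha c_d|x|^{-\alpha-2}$ be the Newtonian kernel, and set $\Lambda Q:=\dv(yQ)$. Since $m<2$, both $f$ and $Q$ are $C^1$-smooth. Direct computations give
\begin{equation}\label{id}
\nabla P=-yQ,\qquad-\Delta P=\Lambda Q=f'(\Psi)(Z-\alpha\mu),\qquad Z=\Gamma*\Lambda Q=E*P>0.
\end{equation}
Equality in~\eqref{HLS} and the relation $Q\Psi=mQ^m/(m-1)$ yield
\begin{equation}\label{id2}
\int QV=\frac{d\mu M^*}2,\qquad\int Q^m=\frac{\alpha\mu M^*}4.
\end{equation}

\subsection{Nondegeneracy}

\begin{lemma}\label{lem.nd}
If $\psi\in H^1(B)$ satisfies $\int\psi\Lambda Q=0$ and $\int\psi\nabla Q=0$, then
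\begin{equation*}
\|\psi\|_{H^1(B)}\le C\big\|\nabla\psi-\nabla\Gamma*(f'(\Psi)\psi)\big\|_{L^2(B)}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $H^1(B)$ embeds compactly in $L^2(B)$, it suffices to show that $\psi=0$ when the right-hand side vanishes. In that case $\psi=\Gamma*(f'(\Psi)\psi)+\mathrm{const}$, and this formula extends $\psi$ to a bounded function on $\Rd$.

Let $e$ be a unit vector and let $y\mapsto y^*$ be the reflection across $e^\perp$. Consider the operator with kernel $\Gamma(x-y)-\Gamma(x-y^*)>0$ on $L^2(B_1\cap\{y\cdot e>0\},f'(\Psi)dy)$. It is compact and self-adjoint, and it fixes the positive function $-\partial_e\Psi$. By the Perron-Frobenius theorem, its eigenvalue $1$ is simple. Hence the odd part of $\psi$ is a multiple of $\partial_e\Psi$, and it vanishes because $\int\psi\,\partial_eQ=0$. As $e$ is arbitrary, $\psi$ is radial.

Since $Z(0)-\alpha\mu=\alpha\Psi(0)>0$, we can choose $k$ such that $\psi_1:=\psi-k(Z-\alpha\mu)$ vanishes at the origin. By~\eqref{id}, $\psi_1$ is a bounded radial solution to $\Delta^2\psi_1=f'(\Psi)\psi_1$. If $\Delta\psi_1(0)>0$, then $\psi_1$ and $\Delta\psi_1$ are radially non-decreasing and $\psi_1$ grows at least quadratically, which is impossible. The opposite sign is excluded in the same way. Thus $\Delta\psi_1(0)=0$, and $\psi_1=0$ by uniqueness for the radial initial value problem. Finally, $0=\int\psi\Lambda Q=k\int f'(\Psi)(Z-\alpha\mu)^2$ gives $k=0$.
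\end{proof}

\subsection{An entropy inequality}

Set $h(z):=mz^{m-1}/(m-1)$ and $F:=f^m$, so that $f(h(z))=z$ and $F'=f$. For $z\ge0$ and $\Phi\in\mathbb R$, define
\begin{equation*}
\mathcal H(z,\Phi):=\frac{z^m}{m-1}-z\Phi+F(\Phi)=\int_\Phi^{h(z)}f'(r)(r-\Phi)\,dr\ge0.
\end{equation*}
On bounded sets, with $p:=h(z)-\Phi$,
\begin{equation}\label{Hb}
(z-f(\Phi))^2+zp^2\le C\mathcal H(z,\Phi),\qquad\mathcal H(z,\Phi)\le Cp^2.
\end{equation}
Indeed, $\mathcal H(\cdot,\Phi)$ is uniformly convex on bounded intervals and vanishes at $f(\Phi)$, which bounds the first term. If $\Phi\ge0$, then $\mathcal H=p^2\int_0^1rf'(\Phi+rp)\,dr\ge p^2\int_0^1rf'(rh(z))\,dr\ge czp^2$. If $\Phi<0$, then $\mathcal H\ge zp/m\ge czp^2$. The upper bound holds because $f'$ is locally bounded.

The next lemma is a local form of the generalized logarithmic Sobolev inequalities of \cite{CJMTU}. It does not require a convex potential.

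\begin{lemma}\label{lem.ls}
Let $\sigma>0$ be small enough. Let $U\ge0$ be supported in $\bar B_2$, with $U^m\in H^1(B)$ and $\|U-Q\|_\infty+\|\phi\|_{C^1(\bar B)}\le\sigma$. There is a unique constant $\nu$ such that $\psi:=\phi-\nu$ satisfies $\int_Bf(\Psi+\psi)=\int U$. Moreover $|\nu|\le C\sigma$ and
\begin{equation*}
\int_B\mathcal H(U,\Psi+\psi)\le C\int_{\{U>0\}}\frac{|\mathbf j|^2}U,\qquad\mathbf j:=\nabla U^m-U\nabla(V+\phi).
\end{equation*}
\end{lemma}

\begin{proof}
The statements on $\nu$ follow from the monotonicity of $f$ and $\int f'(\Psi)>0$. Denote the last integral by $D$. On $B_{1/2}$ we have $U\ge c$ and $\nabla(h(U)-\Psi-\phi)=\mathbf j/U$. Choose $k=O(\sigma)$ such that, with $\Phi:=\Psi+\phi+k$, the function $p:=h(U)-\Phi$ has zero mean on $B_{1/2}$. By Poincar\'e's inequality, $\int_{B_{1/2}}p^2\le CD$.

The function $G:=\int_\Phi^{h(U)}f(r)(r-\Phi)\,dr$ vanishes on $B\setminus B_2$ and satisfies $|G|\le Cp^2$. It is a $C^1$-function of $(U^m,\Phi)$, and the chain rule gives
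\begin{equation*}
\nabla G=p\,\mathbf j+\mathcal H(U,\Phi)\nabla\Phi.
\end{equation*}
We integrate this identity against $\mathbf a(y):=y/\max\{|y|,1/2\}^d$. On $B\setminus B_{1/2}$, we have $\dv\mathbf a=0$ and $\mathbf a\cdot\nabla\Phi\le-c$. Therefore, by~\eqref{Hb},
\begin{equation*}
\int_B\mathcal H(U,\Phi)\le C\int_{B_{1/2}}p^2+C\int_B|p||\mathbf j|\le CD+C\Big(D\int_B\mathcal H(U,\Phi)\Big)^{1/2},
\end{equation*}
so that $\int_B\mathcal H(U,\Phi)\le CD$. It remains to note that the convex function $k\mapsto\int_B\mathcal H(U,\Psi+\phi+k)$ is minimal at $k=-\nu$.
\end{proof}

\subsection{The exponent $\gamma_N$}

We now prove the assertions of Theorem~\ref{thm.2} about $\gamma_N$. The others then follow from Theorem~\ref{thm.1}.

\begin{proof}[Proof of Theorem~\ref{thm.2}]
\textbf{Step~1.} Let $S:=\int|y|^2Q=d\|P\|_1$ and $S_m:=\int|y|^2Q^m$, so that $\gamma_2=\mu S/(2dJ)$. We compute $\int|y|^2QZ$ in two ways. Since $Z=E*P$ and $E$ is homogeneous of degree $2-d$, symmetrization gives $\int P\,y\cdot\nabla Z=-(d-2)J/2$. Hence
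\begin{equation*}
\int|y|^2QZ=-\int Z\,y\cdot\nabla P=\frac{d+2}2J.
\end{equation*}
On the other hand, $QZ=\alpha\mu Q+dmQ^m+y\cdot\nabla Q^m$. Therefore
\begin{equation}\label{JS}
\frac{d+2}2J=\alpha\mu S+(d-6)S_m.
\end{equation}
For $d=6$ this gives $\gamma_2=1/6$. The formula for $\gamma_N$ then follows from the classical sums $\Sigma_2(N)=(N^2-1)/3$ and $\Sigma_4(N)=(N^2-1)(N^2+11)/45$.

\medskip\noindent\textbf{Step~2.} We apply~\eqref{HLS} to $(1+ry_i)Q$, which has mass $M^*$, expand to second order in $r$, and sum over $i$. By~\eqref{id},
\begin{equation*}
J=\sum_{i=1}^d\int y_iQ\ \Gamma*(y_iQ)\le mS_m.
\end{equation*}
For $d\ge6$, inserting this in~\eqref{JS} gives $(3d-2)J\ge(d-2)\alpha\mu S$. For $d=5$, Chebyshev's integral inequality and~\eqref{id2} give $S_m\le S\|Q\|_m^m/M^*=\mu S/4$, so that $\gamma_2\le7/15$ by~\eqref{JS}. In both cases,
\begin{equation*}
\gamma_2<\frac3{2\alpha(\alpha+2)}.
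\end{equation*}
Since $\gamma_N\le\gamma_2\sin^{-2}(\pi/N)$ and $\sin x\ge2\sqrt2x/\pi$ on $[0,\pi/4]$, we obtain
\begin{equation}\label{gsmall}
\gamma_{2\alpha+2}<\frac{3(\alpha+1)^2}{4\alpha(\alpha+2)}\le1.
\end{equation}
Also, H\"older's inequality gives $\Sigma_{\alpha+2}/\Sigma_\alpha\ge(\Sigma_{\alpha+2}/N)^{2/(\alpha+2)}$, and $\Sigma_{\alpha+2}\ge(N/\pi)^{\alpha+2}$. Thus $\gamma_N\to\infty$.

\medskip\noindent\textbf{Step~3.} Let $N\ge2\alpha+2$. For $r\in[N,N+1]$, set $x_j:=\pi\min\{j,N-j\}/r$ and $s_k(r):=\sum_{j=1}^{N-1}\sin^{-k}x_j$. Since $1-\sin^2x\le x\cot x\le1$ on $(0,\pi/2]$,
\begin{equation*}
r\frac d{dr}\log\frac{s_{\alpha+2}}{s_\alpha}\le2+\alpha\frac{s_{\alpha-2}}{s_\alpha}\le4.
\end{equation*}
The last inequality is clear for $\alpha\le2$. For $\alpha\ge3$, H\"older's inequality, the bound $s_\alpha\ge2(r/\pi)^\alpha$ and $r\ge2\alpha$ give
\begin{equation*}
\alpha\frac{s_{\alpha-2}}{s_\alpha}\le\alpha\Big(\frac r2\Big)^{2/\alpha}\frac{\pi^2}{r^2}\le\frac{\pi^2}4\alpha^{2/\alpha-1}<2.
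\end{equation*}
Now $s_k(N)=\Sigma_k(N)$, while $\Sigma_k(N+1)$ is obtained from $s_k(N+1)$ by adding one term, which has the largest sine. Adding it cannot increase $s_{\alpha+2}/s_\alpha$, which is a weighted mean of the numbers $\sin^{-2}x_j$. Consequently,
\begin{equation*}
\gamma_{N+1}/\gamma_N\le(1+1/N)^4<e^{2/(\alpha+1)}<1+2/\alpha.
\end{equation*}
In view of~\eqref{gsmall}, the first $N>2\alpha+2$ with $\gamma_N>1$ satisfies $\gamma_N<1+2/\alpha$.
\end{proof}

\section{Modulation}\label{sec.3}

We fix $N$ with $\gamma:=\gamma_N>1$ and consider a solution as in Theorem~\ref{thm.1}. It stays symmetric, by uniqueness. The constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $d$ and $N$, and $\langle\cdot,\cdot\rangle$ is the $L^2$-pairing.

\subsection{The parameters}

Given $(\lambda,R)$, we write $z_j:=Rn_j$, $\Omega_j:=z_j+\lambda B$, $u_j:=u\mathbf 1_{\Omega_j}$, $Q_j:=\lambda^{-d}Q((\cdot-z_j)/\lambda)$ and $\bar Q:=\sum_jQ_j$. We also set
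\begin{equation*}
U(t,y):=\lambda^du_1(t,z_1+\lambda y),\qquad\phi(t,y):=\lambda^\alpha v(t,z_1+\lambda y)-V(y),
\end{equation*}
and, with $a$ and $b$ given by~\eqref{ab},
\begin{gather*}
\delta:=\lambda/R,\qquad X:=a\delta^{\alpha+2},\qquad Y:=c_0\lambda^2,\qquad\kappa:=X+|b|,\\
\varepsilon:=(|b|+\delta^\alpha)^{1/2},\qquad\omega:=(|b|+\delta+R)^{1/2}.
\end{gather*}
For $\omega\le1$, we have $\kappa\le C\varepsilon^2$, $\varepsilon\le\omega$ and $\delta^2\varepsilon^2\le C\kappa$. We determine $(\lambda,R)(t)$ by
\begin{equation}\label{orth}
\int\phi\,\Lambda Q=0,\qquad\int\phi\,\nabla Q=0.
\end{equation}
These are only two conditions, as $\phi$ is even in $y_2,\dots,y_d$. Observe that
\begin{equation}\label{phit}
\partial_t\phi=\lambda^\alpha(\partial_tv)(z_1+\lambda\,\cdot)+\frac{\lambda_t}\lambda(Z+\alpha\phi+y\cdot\nabla\phi)+\frac{R_t}\lambda\partial_1(V+\phi).
\end{equation}
The matrix obtained by pairing $(Z,\partial_1V)$ with $(\Lambda Q,\partial_1Q)$ is diagonal with positive entries, by~\eqref{id}. The implicit function theorem thus provides $C^1$-smooth parameters as long as $\phi$ is small in $C^1(\bar B)$.

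\begin{lemma}\label{lem.in}
If $\delta_0$ and then $\epsilon_0$ are small enough, then $\mathcal L[u_0,v_0,w_0]<0$, and~\eqref{orth} has a solution at $t=0$ for which $\omega\le C\sqrt{\delta_0}$ and
\begin{equation}\label{init}
f(\Psi-C\omega)\le U\le f(\Psi+C\omega),\qquad\|\phi\|_{C^1(\bar B)}\le C\omega,\qquad Y+|b|\le\frac{\gamma-1}2X.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{adm} and Lemma~\ref{lem.ker}, the first two bounds in~\eqref{init} hold for the parameters $(\lambda_0,R_0)$. Solving~\eqref{orth} changes these by $O(\omega\lambda_0)$, which preserves the bounds. The other two hold for small $\epsilon_0$, since $\delta\asymp\delta_0$. Next,
\begin{equation*}
\mathcal L[u_0,v_0,w_0]=\frac{\|u_0\|_m^m}{m-1}-\frac{\langle u_0,A^{-2}u_0\rangle}2+\frac{\|Av_0-A^{-1}u_0\|_2^2}2+\frac{\|w_0-Av_0\|_2^2}2.
\end{equation*}
Let $\epsilon_0\to0$ with $\delta_0$ fixed. Then $\lambda_0^du_0(\lambda_0\,\cdot)\to\bar Q_{1,1/\delta_0}$ uniformly, with bounded supports. As $Q$ is optimal in~\eqref{HLS}, we find, uniformly with respect to the data,
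\begin{equation*}
\lambda_0^\alpha\mathcal L[u_0,v_0,w_0]\longrightarrow-\frac12\sum_{i\ne j}\int Q(y-n_i/\delta_0)V(y-n_j/\delta_0)\,dy<0.\qedhere
\end{equation*}
\end{proof}

We shall fix a small $\sigma\in(0,Q(0)/2)$, then a much smaller $\omega_*>0$, and only then $\delta_0$ and $\epsilon_0$. Let $[0,T^*)\subset[0,T)$ be the maximal interval on which the parameters exist and satisfy
\begin{equation}\label{boot}
\begin{gathered}
\lambda^d\|u-\bar Q\|_\infty+\|\phi\|_{C^1(\bar B)}\le\sigma,\qquad\omega\le\omega_*,\qquad Y\le2\gamma\kappa,\\
\lambda(t)\le2\lambda(t')\quad\text{for }t'\le t.
\end{gathered}
\end{equation}
In the remainder of this section, $t\in[0,T^*)$.

\subsection{$L^\infty$-estimates and confinement}

\begin{lemma}\label{lem.conf}
We have
\begin{equation}\label{Linf}
\|v\|_{W^{2,\infty}}+\|\partial_tv\|_\infty\le C\lambda^{-\alpha-2},\qquad|\lambda_t|+|R_t|\le C/\lambda,
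\end{equation}
and $u$ is supported in $\bigcup_j\bar B_{2\lambda}(z_j)$. In particular, $\int U=M/N$.
\end{lemma}

\begin{proof}
By~\eqref{boot}, $\|u(t')\|_\infty\le C\lambda(t)^{-d}$ for $t'\le t$. The integrals in~\eqref{Duh} are therefore bounded, in $L^\infty$ and $W^{2,\infty}$ respectively, by $C\int_0^\infty\min\{\lambda^{-d},r^{-d/2}\}\,dr\le C\lambda^{2-d}$. The same computation and~\eqref{adm} bound the contribution of the initial data. This proves the first estimate. The second follows from~\eqref{orth} and~\eqref{phit}.

In the time variable $\vartheta:=\int_0^t\lambda^{-\alpha-2}$, the function $U$ solves in $B$
\begin{equation}\label{frame}
\partial_\vartheta U=\Delta U^m-\dv(U\mathbf b),\qquad\mathbf b:=\nabla(V+\phi)-\lambda^{\alpha+1}(\lambda_ty+R_tn_1).
\end{equation}
By~\eqref{boot} and~\eqref{Linf}, there are $K>k>0$, independent of $\sigma$, such that $|\mathbf b|+|\dv\mathbf b|\le K$ in $B$ and $\mathbf b\cdot y\le-k|y|$ in $B\setminus B_1$. Set $r_0:=k/(2K)$ and $q:=k(2-|y|)/2$. For $2-r_0<|y|<2$,
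\begin{equation*}
(m-1)q(\Delta q-\dv\mathbf b)+|\nabla q|^2-\mathbf b\cdot\nabla q\le Kq-k^2/4\le0.
\end{equation*}
Thus $f(q)$, which vanishes for $|y|\ge2$, is a stationary supersolution to~\eqref{frame} for $|y|>2-r_0$. Near $|y|=2-r_0$, we have $U\le\sigma<f(q)$ if $\sigma$ is small. We place this barrier at each vertex and apply the comparison principle outside the balls $B_{(2-r_0)\lambda}(z_j)$, where $u_0$ vanishes. This gives the claim on the support, and the value of $\int U$ follows by symmetry.
\end{proof}

\subsection{A lower bound for the Liapunov functional}

Let $\psi=\phi-\nu(t)$ be given by Lemma~\ref{lem.ls}, and set
\begin{equation*}
\tilde U:=f(\Psi+\psi)\mathbf 1_B,\qquad H:=\int_B\mathcal H(U,\Psi+\psi).
\end{equation*}
In the original variables, $\tilde U$ corresponds to $\tilde u:=f(v-\tilde\mu(t))\mathbf 1_{\bigcup_j\Omega_j}$, where the level $\tilde\mu$ is such that $\int_{\Omega_j}\tilde u=M/N$. This is the equilibrium of the cells in the current signal, and it vanishes near $\partial\Omega_j$. The delay of the signal is measured by
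\begin{equation*}
L:=v-A^{-2}\tilde u.
\end{equation*}

\begin{lemma}\label{lem.en}
With the dissipation $\mathcal D$ defined in~\eqref{diss},
\begin{equation*}
\lambda^{-\alpha}H+\|AL\|_2^2+\|\partial_tv\|_2^2+\int_0^t\mathcal D\le C\varepsilon^2\lambda^{-\alpha}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $u$ and $\tilde u$ have the same mass,
\begin{equation*}
\mathcal L[u,v,w]=N\lambda^{-\alpha}H+\frac{\|AL\|_2^2}2+\frac{\|\partial_tv\|_2^2}2+\Big[\frac{\|\tilde u\|_m^m}{m-1}-\frac{\langle\tilde u,A^{-2}\tilde u\rangle}2\Big].
\end{equation*}
The kernel of $A^{-2}$ is at most $\Gamma$. By~\eqref{HLS}, each aggregate contributes at least $-C|b|\lambda^{-\alpha}$ to the bracket, while the interactions contribute at least $-CR^{-\alpha}=-C\delta^\alpha\lambda^{-\alpha}$. We conclude with~\eqref{diss} and $\mathcal L[u_0,v_0,w_0]<0$.
\end{proof}

\subsection{$L^2$-estimates in time}

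We call $[t_0,t_1]\subset[0,T^*)$ a \emph{stage} if $t_1-t_0\le\lambda(t_0)^2/\kappa(t_0)$ and if $\lambda/\lambda(t_0)$ and $R/R(t_0)$ stay in $[1/2,2]$ on it. On a stage, each of $\delta$, $\kappa$, $\varepsilon$ and $\omega$ is comparable to its value at $t_0$, and $\ell:=\lambda(t_0)$ satisfies
\begin{equation*}
\ell^2\le C\kappa,\qquad\ell/\delta\le C\omega^2.
\end{equation*}
We rescale a stage as follows. We set $s:=(t-t_0)/\ell^2\in[0,s_1]$ and divide $x$, $\lambda$ and $R$ by $\ell$. We multiply $u$, $\tilde u$ and $\bar Q$ by $\ell^d$, $v$ and $L$ by $\ell^\alpha$, and $w$ by $\ell^{\alpha+2}$, and we keep the same letters. The quantities $U$, $\phi$, $\psi$, $H$, $\delta$, $X$, $Y$, $\kappa$, $\varepsilon$ and $\omega$ keep their values. Now $\lambda\asymp1$, $R\asymp1/\delta$, $s_1\le C/\kappa$, and
\begin{equation*}
\ell^\alpha u_s=\dv(\nabla u^m-u\nabla v),\qquad v_s+Av=w,\qquad w_s+Aw=u,
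\end{equation*}
where $A$ stands for $\ell^2-\Delta$ in these variables. Lemma~\ref{lem.en} becomes
\begin{equation}\label{en}
H+\|AL\|_2^2+\|v_s\|_2^2+\int_0^{s_1}\eta^2\,ds\le C\varepsilon^2,
\end{equation}
where
\begin{equation*}
\eta^2:=\|\nabla v_s\|_2^2+\ell^{-\alpha}\int_{\{u>0\}}\frac{|\nabla u^m-u\nabla v|^2}u.
\end{equation*}
We shall often use two consequences of Sobolev's inequality, which are valid because $d\ge5$:
\begin{equation}\label{sob}
\|g\|_{H^1(\Omega_1)}\le C\|Ag\|_2,\qquad\|A^{-1}g\|_2\le C(\|g\|_1+\|g\|_2).
\end{equation}

\begin{lemma}\label{lem.st}
In the rescaled variables, set
\begin{equation*}
\varphi:=v-A^{-2}\bar Q,\qquad\zeta:=\eta+\|\nabla L\|_{L^2(\Omega_1)}+\ell^2+\delta^{\alpha+1}.
\end{equation*}
Then
\begin{gather}
\|U-Q\|_2+\|A\varphi\|_2\le C\varepsilon,\qquad\|\phi\|_{L^2(B)}\le C\omega,\label{st1}\\
|\lambda_s|+|R_s|\le C\eta,\qquad H^{1/2}+\|U-Q\|_2+\|\psi\|_{H^1(B)}+\|\nabla\varphi\|_{L^2(\Omega_1)}\le C\zeta,\label{st2}\\
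\int_0^{s_1}\zeta^2\,ds\le C\varepsilon^2,\qquad\int_0^{s_1}\zeta\,ds\le C\varepsilon\kappa^{-1/2}\le C/\delta.\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step~1.} As $\Lambda Q$ and $\partial_1Q$ have zero mean, \eqref{orth}, \eqref{phit} and Poincar\'e's inequality give $|\lambda_s|+|R_s|\le C\eta$. By~\eqref{Hb} and Lemma~\ref{lem.ls},
\begin{equation}\label{uu}
\|u-\tilde u\|_2^2\le CH\le C\eta^2.
\end{equation}
In $\Omega_j$ we have $\tilde u_s=f'(v-\tilde\mu)(v_s-\tilde\mu_s)$. Since the mass of $\tilde u$ in $\Omega_j$ is constant, $\tilde\mu_s$ is the mean of $v_s$ for the weight $f'(v-\tilde\mu)$. Poincar\'e's inequality then gives $\|\tilde u_s\|_2\le C\eta$.

\medskip\noindent\textbf{Step~2.} The identity $v=L+A^{-2}\tilde u$ and Lemma~\ref{lem.ker} imply that, in $B$,
\begin{equation*}
\nabla\psi=\nabla\Gamma*(\tilde U-Q)+\lambda^{\alpha+1}(\nabla L)(z_1+\lambda\,\cdot)+O(\ell^2+\delta^{\alpha+1}).
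\end{equation*}
Since $f\in C^1$, we have $|\tilde U-Q-f'(\Psi)\psi|\le o(1)|\psi|$ as $\sigma\to0$. Also, $\psi$ satisfies~\eqref{orth}. For small $\sigma$, Lemma~\ref{lem.nd} thus yields
\begin{equation*}
\|\tilde U-Q\|_2+\|\psi\|_{H^1(B)}\le C\big(\|\nabla L\|_{L^2(\Omega_1)}+\ell^2+\delta^{\alpha+1}\big)\le C\min\{\zeta,\varepsilon\},
\end{equation*}
where we used~\eqref{en} and~\eqref{sob}. We combine this with~\eqref{en}, \eqref{sob}, \eqref{uu} and the identity $\varphi=L+A^{-2}(\tilde u-\bar Q)$ to obtain~\eqref{st2} and the first part of~\eqref{st1}. The second part follows because $\phi=\lambda^\alpha\varphi(z_1+\lambda\,\cdot)+O(\ell^{1/2}+\delta^\alpha)$ in $B$, by Lemma~\ref{lem.ker}.

\medskip\noindent\textbf{Step~3.} Set $L^\sharp:=w-A^{-1}\tilde u=v_s+AL$. Then
\begin{equation*}
(\partial_s+A)L=L^\sharp-A^{-2}\tilde u_s,\qquad(\partial_s+A)L^\sharp=u-\tilde u-A^{-1}\tilde u_s,
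\end{equation*}
whence
\begin{equation*}
L(s)=e^{-sA}\big[L(0)+sL^\sharp(0)\big]+\int_0^se^{-rA}\big[r(u-\tilde u)-(rA^{-1}+A^{-2})\tilde u_s\big](s-r)\,dr.
\end{equation*}
Taking Fourier transforms, we find
\begin{equation*}
|\xi||\widehat L(s,\xi)|\le C|\xi|^{-1}e^{-s|\xi|^2/2}g_0(\xi)+C\int_0^s\big(|\xi|^{-1}+|\xi|^{-3}\big)e^{-r|\xi|^2/2}g(s-r,\xi)\,dr,
\end{equation*}
with $g_0:=|\widehat{AL}(0)|+|\widehat{L^\sharp}(0)|$ and $g:=|\widehat{u-\tilde u}|+|\widehat{\tilde u_s}|$. Here $\|g_0\|_2\le C\varepsilon$ by~\eqref{en}, and $\|g\|_2\le C\eta$ by Step~1. In addition $g\le C|\xi|\eta$, because $u-\tilde u$ and $\tilde u_s$ have zero mean on each $\Omega_j$ and vanish elsewhere. We estimate the frequencies $|\xi|>1$ in $L^2(d\xi)$ and the frequencies $|\xi|<1$ in $L^1(d\xi)$. As $\int_{|\xi|<1}|\xi|^{-2}e^{-r|\xi|^2/2}\,d\xi\le C(1+r)^{-(d-2)/2}$, this leads to
\begin{equation*}
\|\nabla L(s)\|_{L^2(\Omega_1)}\le C\varepsilon(1+s)^{-(d-2)/4}+C\int_0^s(1+r)^{-(d-2)/2}\eta(s-r)\,dr.
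\end{equation*}
Since $(d-2)/2>1$, Young's inequality and~\eqref{en} bound the right-hand side by $C\varepsilon$ in $L^2(0,s_1)$. Finally, $s_1(\ell^4+\delta^{2\alpha+2})\le C(\kappa+\delta^\alpha)\le C\varepsilon^2$. This proves the first part of~\eqref{st3}, and the Cauchy-Schwarz inequality gives the second.
\end{proof}

\begin{corollary}\label{cor.cl}
There is $\iota>0$ such that, in the original variables,
\begin{equation*}
\lambda^d\|u-\bar Q\|_\infty+\|\phi\|_{C^1(\bar B)}\le C\omega^\iota\qquad\text{on }[0,T^*).
\end{equation*}
\end{corollary}

\begin{proof}
The bound on $\phi$ follows by interpolation between~\eqref{st1} and~\eqref{Linf}. For $\vartheta\ge1$, the H\"older estimate recalled in the appendix, applied to~\eqref{frame}, bounds $U$ in a H\"older space on $\bar B_2$. We then interpolate with~\eqref{st1} again.

Let now $\vartheta\le1$ and $\ell:=\lambda(0)$. Then $t\le C\ell^{\alpha+2}$, so that $\lambda$ and $R$ vary by $O(\ell^{\alpha+1})$ and $\ell^\alpha v$ varies by $O(\ell^\alpha)$, according to~\eqref{Linf}. Consider the functions
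\begin{equation*}
f\Big(v-\ell^{-\alpha}\mu\pm C\ell^{-\alpha}\big(\omega(0)+t\ell^{-2}\big)\Big)
\end{equation*}
on $\bigcup_j\Omega_j(0)$, extended by zero. Their flux vanishes. For large $C$ they are respectively non-decreasing and non-increasing in time, by~\eqref{Linf}, and they enclose $u_0$ at $t=0$, by~\eqref{init}. They therefore enclose $u$, which gives $\|U-Q\|_\infty\le C\omega(0)\le C\omega(t)$.
\end{proof}

\subsection{The modulation equations}

\begin{proposition}\label{prop.mod}
For every stage $[t_0,t_1]$, in the original variables,
\begin{align}
\log\frac{\lambda(t_1)}{\lambda(t_0)}&=\int_{t_0}^{t_1}\frac{Y-b-\gamma X}{\lambda^2}\,dt+O(\omega),\label{mod1}\\
\log\frac{R(t_1)}{R(t_0)}&=-\int_{t_0}^{t_1}\frac X{\lambda^2}\,dt+O(\omega),\label{mod2}\\
\Big|\log\frac{R(t_1)}{R(t_0)}\Big|&\le C\big(\delta+\sqrt{X/\kappa}\big).\label{mod3}
\end{align}
\end{proposition}

\begin{proof}
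We use the rescaled variables. By~\eqref{st2} and~\eqref{st3}, the left-hand side of~\eqref{mod3} is at most $C\delta\varepsilon\kappa^{-1/2}$, which proves~\eqref{mod3}.

Eliminating $w$ gives $v_{ss}+2Av_s+A^2v=u$. Hence $\Xi:=v_s+2A\varphi$ satisfies
\begin{equation}\label{Xi}
\Xi_s+2A^{-1}\bar Q_s=u-A^2v,\qquad\|\Xi\|_2\le C\varepsilon.
\end{equation}
Note that $\partial_sQ_j=-\dv(Q_j\mathbf c_j)$, where $\mathbf c_j:=R_sn_j+\lambda_s(x-z_j)/\lambda$ is $O(\eta)$ on $\Omega_j$. We write $\mathcal N(k)$ for any function of $s$ whose integral over $[0,s]$ is $O(k)$ for all $s\in[0,s_1]$. By~\eqref{st3}, terms of size $O(\zeta^2+\omega\kappa)$ are $\mathcal N(\omega)$, and terms of size $O(\omega\zeta)$ are $\mathcal N(\omega/\delta)$.

\medskip\noindent\textbf{Step~1.} We test~\eqref{Xi} with $A^{-1}P_1$, where $P_1:=\lambda^{-d}P((\cdot-z_1)/\lambda)$. Since $\partial_sP_1=-\dv(P_1\mathbf c_1)$,
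\begin{equation*}
\langle\Xi_s,A^{-1}P_1\rangle=\frac d{ds}\langle\Xi,A^{-1}P_1\rangle-\langle\nabla v_s,A^{-1}(P_1\mathbf c_1)\rangle-2\langle\nabla\varphi,P_1\mathbf c_1\rangle=\mathcal N(\omega),
\end{equation*}
by~\eqref{sob}, \eqref{st2} and~\eqref{Xi}. Next, Lemma~\ref{lem.ker}, parity and~\eqref{id} give
\begin{equation*}
2\langle\bar Q_s,A^{-2}P_1\rangle=2\int Q_1\mathbf c_1\cdot\nabla\Gamma*P_1+O(\zeta^2)=-2J\lambda^{-\alpha-1}\lambda_s+O(\zeta^2).
\end{equation*}
Using $A^{-1}P_1=E*P_1-\ell^2A^{-1}(E*P_1)$, we split the right-hand side $\langle u,A^{-1}P_1\rangle-\langle v,AP_1\rangle$ into
\begin{gather*}
I_1:=\langle u_1,E*P_1\rangle+\langle v,\Delta P_1\rangle,\qquad I_2:=\sum_{j=2}^N\langle u_j,A^{-1}P_1\rangle,\\
I_3:=-\ell^2\langle u_1,A^{-1}(E*P_1)\rangle-\ell^2\langle v,P_1\rangle.
\end{gather*}
As $|z_1-z_j|=2R\sin(\pi(j-1)/N)$ and $\ell R\le C\omega^2$, we infer from Lemma~\ref{lem.ker}, \eqref{gam} and~\eqref{ab} that
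\begin{equation*}
I_2=2\alpha c_dM^*\|P\|_1\frac{\Sigma_{\alpha+2}(N)}{(2R)^{\alpha+2}}\,(1+O(\omega))=2J\lambda^{-\alpha-2}\gamma X+O(\omega\kappa).
\end{equation*}
The kernel of $g\mapsto A^{-1}(E*g)$ lies between that of $A^{-2}$ and $\Gamma$. Thus, by Lemma~\ref{lem.ker} and~\eqref{st1},
\begin{equation*}
I_3=-2\ell^2\lambda^{-\alpha}\int PV+O(\omega\ell^2)=-2J\lambda^{-\alpha-2}Y+O(\omega\kappa).
\end{equation*}

By~\eqref{id} and~\eqref{orth}, $I_1=\lambda^{-\alpha-2}\int(U-Q)Z$. To evaluate it, we introduce the virial $\mathcal V:=d\int U^m+\int Uy\cdot\nabla(V+\phi)$, which vanishes for $(U,\phi)=(Q,0)$. Since $d=\alpha/(m-1)$ and $\int Qy\cdot\nabla\phi=0$,
\begin{equation*}
\mathcal V=\alpha\int_B\mathcal H(U,\Psi)+\int(U-Q)(Z-\alpha\mu)+\int(U-Q)\,y\cdot\nabla\phi.
\end{equation*}
The convexity of $F$ gives $0\le\mathcal H(U,\Psi)\le\mathcal H(U,\Psi+\psi)+(U-Q)\psi$. The first and last terms are therefore $O(\zeta^2)$ by~\eqref{st2}. As $\alpha\mu\int(U-Q)=2Jb$, we obtain
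\begin{equation*}
I_1=2J\lambda^{-\alpha-2}b+\lambda^{-\alpha-2}\mathcal V+O(\zeta^2).
\end{equation*}
Moreover, testing~\eqref{frame} with $|y|^2/2$ gives
\begin{equation*}
\lambda^{-\alpha-2}\mathcal V=\frac{\ell^\alpha}2\frac d{ds}\int|y|^2U+O(\ell^\alpha\eta)=\mathcal N(\ell/\delta)=\mathcal N(\omega).
\end{equation*}
Collecting these identities, we arrive at
\begin{equation}\label{Pi}
\lambda^{-\alpha}=\Pi+O(\omega),\qquad\Pi(s):=1+\alpha\int_0^s\lambda^{-\alpha-2}(b+\gamma X-Y).
\end{equation}
We have $\Pi\asymp1$ and $\int_0^{s_1}|\Pi_s|\le C$. Thus $-\alpha\log\lambda=\int_0^s\Pi_s/\Pi+O(\omega)=\int_0^s\lambda^\alpha\Pi_s+O(\omega)$, which is~\eqref{mod1}.

\medskip\noindent\textbf{Step~2.} We now test~\eqref{Xi} with $\Theta:=-A^{-2}\sum_jn_j\cdot\nabla Q_j$. Since $\sum_jn_j=0$ and $d\ge5$,
\begin{equation*}
\|\Theta\|_2^2\le C\int|\xi|^{-6}\min\{1,R|\xi|\}^2|\widehat Q(\lambda\xi)|^2\,d\xi\le CR,
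\end{equation*}
while $\|\Theta_s\|_2\le C\sum_j\|A^{-1}(Q_j\mathbf c_j)\|_2\le C\eta$. Hence $\langle\Xi_s,\Theta\rangle=\mathcal N(\omega/\delta)$. Next, with the notation of Lemma~\ref{lem.ker},
\begin{equation*}
2\langle A^{-1}\bar Q_s,\Theta\rangle=-2\sum_{i,j}\iint Q_i(x)Q_j(x')\,\mathbf c_i(x)\cdot\nabla^2G_3^\ell(x-x')\,n_j\,dx\,dx'.
\end{equation*}
Up to $O(\omega\eta)$, we may drop the terms $i\ne j$ and replace $\ell$ by $0$. The matrix kernel $-\nabla^2G_3^0$ is even, equivariant under rotations, and has trace $\Gamma$. The terms containing $\lambda_s$ then vanish by parity, and~\eqref{id2} gives
\begin{equation*}
2\langle A^{-1}\bar Q_s,\Theta\rangle=\frac{2N}d\lambda^{-\alpha}R_s\int QV+O(\omega\eta)=N\mu M^*\lambda^{-\alpha}R_s+O(\omega\eta).
\end{equation*}

By symmetry, $\langle u-A^2v,\Theta\rangle=N\int Q_1\,\partial_1(A^{-2}u-v)$. Since $(z_1-z_j)\cdot n_1=|z_1-z_j|^2/(2R)$, the other aggregates contribute
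\begin{equation*}
\sum_{j=2}^N\int Q_1\,\partial_1A^{-2}u_j=-\frac{\alpha c_d(M^*)^2\Sigma_\alpha(N)}{(2R)^{\alpha+1}}+O(\omega\delta^{\alpha+1})=-\frac{\mu M^*a}{R^{\alpha+1}}+O(\omega\zeta).
\end{equation*}
For the remaining part, we use $\int Q_1\partial_1A^{-2}Q_1=0$, Lemma~\ref{lem.ker}, \eqref{orth} and~\eqref{st2}:
\begin{equation*}
\lambda^{\alpha+1}\int Q_1\,\partial_1(A^{-2}u_1-v)=-\int(U-Q)\partial_1V+O(\zeta^2)=-\int U\partial_1(V+\phi)+O(\zeta^2).
\end{equation*}
The last integral equals $-\int\mathbf j\cdot n_1$, with $\mathbf j$ as in Lemma~\ref{lem.ls}. It is thus $O(\ell^{\alpha/2}\eta)=O(\omega\eta)$. In view of~\eqref{Pi}, we have shown that
\begin{equation*}
\Pi R_s+aR^{-\alpha-1}=\mathcal N(\omega/\delta).
\end{equation*}
As $1/\Pi$ is bounded and has bounded variation, multiplication by $1/\Pi$ preserves the class $\mathcal N(\omega/\delta)$. Consequently,
\begin{equation*}
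R(s)=R(0)-\int_0^s\frac{RX}{\lambda^2}+O(\omega/\delta).
\end{equation*}
Since $R\asymp1/\delta$, we obtain~\eqref{mod2} by taking logarithms as at the end of Step~1.
\end{proof}

\section{Blowup}\label{sec.4}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
\textbf{Step~1.} We first turn Proposition~\ref{prop.mod} into differential equations. Introduce the time $\tau:=\int_0^t\kappa/\lambda^2$ and
\begin{equation*}
\mathbf y:=(\log\lambda,\log R),\qquad\mathbf F(\mathbf y):=\frac1\kappa\,(Y-b-\gamma X,\,-X).
\end{equation*}
On $\{Y\le3\gamma\kappa\}$, the field $\mathbf F$ and its gradient are bounded, uniformly in $b$. By Proposition~\ref{prop.mod} and continuity, there is $\tau_*>0$, depending only on $d$ and $N$, such that each compact subinterval of $[0,T^*)$ with $\tau$-length at most $\tau_*$ is a stage. The function $\mathbf e(\tau):=\mathbf y(\tau)-\mathbf y(0)-\int_0^\tau\mathbf F(\mathbf y)$, extended by zero for $\tau<0$, therefore has oscillation $O(\omega)$ on $[\tau-\tau_*,\tau]$. It follows that
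\begin{equation*}
\mathbf x:=\mathbf y-\mathbf e+\frac1{\tau_*}\int_{\tau-\tau_*}^\tau\mathbf e
\end{equation*}
satisfies $\mathbf x(0)=\mathbf y(0)$, $\mathbf x=\mathbf y+O(\omega)$ and $\mathbf x'=\mathbf F(\mathbf x)+O(\omega)$, where the prime stands for $d/d\tau$.

From now on, $\lambda$, $R$, $\delta$, $X$, $Y$, $\kappa$ and $\omega$ are computed from $\mathbf x$. This changes them by factors $1+O(\omega)$, which affect none of the conclusions. We then have
\begin{equation}\label{sys}
\begin{aligned}
\kappa(\log\lambda)'&=Y-b-\gamma X+O(\omega\kappa),\\
\kappa(\log R)'&=-X+O(\omega\kappa),\\
\kappa(\log\delta)'&=Y-b-(\gamma-1)X+O(\omega\kappa).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step~2.} Let $\theta:=1/[8\gamma(\alpha+2)]$ and $b_\pm:=\max\{\pm b,0\}$. We claim that
\begin{equation}\label{inv}
q:=\frac{Y+b_-}{(\gamma-1/2)X+(1-\theta)b_+}<1.
\end{equation}
This is true at $\tau=0$ by~\eqref{init}. As long as $q\le1$, we have $Y\le\gamma\kappa$ and $b_-\le\gamma X$. Hence $\kappa\le C(X+\theta b_+)$ and
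\begin{equation}\label{dec}
\kappa(\log\lambda)'\le-\frac X2-\theta b_++O(\omega\kappa),\qquad\kappa(\log\delta)'\le\frac X2-\theta b_++O(\omega\kappa),
\end{equation}
with equalities when $q=1$. Suppose that $q=1$. If $b\le0$, then $\kappa(\log q)'\le-(\alpha+2)X/2+O(\omega\kappa)<0$. If $b>0$, then
\begin{equation*}
\kappa(\log q)'\le-X-2\theta b+(\alpha+2)\theta b\,\frac{\gamma X}{(1-\theta)b}+O(\omega\kappa)\le-\frac X2-2\theta b+O(\omega\kappa)<0.
\end{equation*}
This proves~\eqref{inv}, and~\eqref{dec} gives
\begin{equation}\label{lam}
-C\le(\log\lambda)'\le-c.
\end{equation}
In particular, $Y$ decreases. By~\eqref{init} and~\eqref{sys}, we have $(\log\delta)'<0$ whenever $\delta=\delta(0)$. Thus $\delta\le\delta(0)$.

As long as $X\ge\theta b_+$, we have $\kappa\le CX$, so that $R$ decreases. If $b>0$ and $X\le\theta b$ at some first time $\tau_1$, then~\eqref{dec} gives $(\log\delta)'\le-c$ for $\tau\ge\tau_1$. The right-hand side of~\eqref{mod3} is then at most $Ce^{-c(\tau-\tau_1)}$. Summing over consecutive stages, we find
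\begin{equation}\label{Rc}
\Big|\log\frac{R(\tau_3)}{R(\tau_2)}\Big|\le Ce^{-c(\tau_2-\tau_1)},\qquad\tau_3\ge\tau_2\ge\tau_1,
\end{equation}
for the original parameter $R$. In all cases $R\le CR(0)$, so that $\omega\le C\omega(0)\le C\sqrt{\delta_0}$.

Together with Corollary~\ref{cor.cl}, these bounds strictly improve every inequality in~\eqref{boot} when $\omega_*$ and then $\delta_0$ are small. Suppose that $T^*<T$. Then $\lambda$ is bounded from below on $[0,T^*)$, because $\|u\|_\infty\asymp\lambda^{-d}$. By~\eqref{Linf} and the implicit function theorem, the parameters and~\eqref{boot} extend beyond $T^*$, a contradiction. Thus $T^*=T$.

If $\tau$ stayed bounded, then $\lambda$ and $\delta$ would be bounded from below by~\eqref{sys}. Then $u$ would be bounded and $T=\int\lambda^2\kappa^{-1}d\tau$ would be finite, contradicting Proposition~\ref{prop.A}. Hence $\tau\to\infty$ and $\lambda\to0$ as $t\to T$. The statement on the support is Lemma~\ref{lem.conf}.

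\medskip\noindent\textbf{Step~3.} Let $b\ne0$. Then $|b|\le\kappa\le C$, and~\eqref{lam} implies that $T$ is finite with
\begin{equation*}
T-t\asymp\int_\tau^\infty\lambda^2\,d\tau\asymp\lambda^2.
\end{equation*}
If $b<0$, then $X\ge|b|/\gamma$ by~\eqref{inv}, so that $R\asymp\lambda$. This is~\textbf{(b2)}. If $b>0$, then~\eqref{sys} and $Y\to0$ give $(\log\delta)'\le-c$ for large $\tau$. The time $\tau_1$ thus exists, and $R$ has a positive limit by~\eqref{Rc}. This is~\textbf{(b1)}.

\medskip\noindent\textbf{Step~4.} Let $b=0$, so that $\kappa=X$. The constants in the asymptotic formulas of this step may depend on the solution. The function $g:=X/Y=ac_0^{-1}\lambda^\alpha R^{-\alpha-2}$ satisfies
\begin{equation}\label{g}
\begin{gathered}
g'=\alpha-(\chi+O(\omega))g,\qquad\frac{dt}{d\tau}=\frac{1+O(\omega)}{c_0g},\\
(\log R)'=-1+O(\omega),\qquad(\log\delta)'=\frac1g-(\gamma-1)+O(\omega).
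\end{gathered}
\end{equation}
In particular $g'\ge\alpha-(\chi+1)g$, so that
\begin{equation*}
\limsup_{\tau\to\infty}\frac1g\le\frac{(\chi+1)_+}\alpha=\Big(\gamma-1-\frac1\alpha\Big)_+<\gamma-1.
\end{equation*}
Therefore $\delta$, $R$ and $\omega$ decay exponentially in $\tau$. It follows that $R\approx e^{-\tau}$, and Corollary~\ref{cor.cl} gives the convergence of the profile. The equation for $g$ has an integrating factor of the form $e^{\chi\tau}(1+O(e^{-c\tau}))$, and we distinguish three cases.
\begin{itemize}
\item If $\chi<0$, then $g\approx e^{|\chi|\tau}$. Thus $T<\infty$ and $T-t\approx e^{-|\chi|\tau}$.
\item If $\chi=0$, then $g=\alpha\tau+O(1)$. Thus $T=\infty$ and $\alpha c_0t-\log\tau$ converges.
\item If $\chi>0$, then $g=\alpha/\chi+O(e^{-c\tau})$. Thus $T=\infty$ and $\alpha c_0t-\chi\tau$ converges.
\end{itemize}
The rates in~\textbf{(b3)} now follow from $\lambda^\alpha=c_0a^{-1}gR^{\alpha+2}$ and $\alpha+2+\chi=\alpha\gamma$.

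Finally, on a late stage of $\tau$-length $\tau_*$, the radius $R$ decreases by a fixed fraction. In the rescaled variables, \eqref{st2} gives $\int\eta\,ds\ge c/\delta$, and so $\int\eta^2ds\ge c\kappa\delta^{-2}\ge c\delta^\alpha$. The energy dissipated on this stage is thus at least $c\delta^\alpha\lambda^{-\alpha}=cR^{-\alpha}$. Hence $\mathcal L[u,v,w]\to-\infty$ by~\eqref{diss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.3}]
We run Section~\ref{sec.3} with one aggregate. Its center $z_1\in\Rd$ replaces $Rn_1$, and $(\lambda,z_1)$ is determined by the $d+1$ conditions~\eqref{orth}. There are no interaction terms, and we set $\delta=X=0$, $\gamma=1$, $\kappa=\varepsilon^2=b$ and $\omega=(b+\lambda)^{1/2}$. As $\lambda_0\to0$, the quantity $\lambda_0^\alpha\mathcal L[u_0,v_0,w_0]$ tends to $(\varrho^m-\varrho^2)\int QV/2<0$. For small $\lambda_0$, the energy is thus negative and $Y(0)\le b/4$.

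Lemmas~\ref{lem.conf}--\ref{lem.st} and Corollary~\ref{cor.cl} hold with the same proofs, the last bound in~\eqref{st3} being now $\int\zeta\,ds\le C$. Step~1 of the proof of Proposition~\ref{prop.mod} applies with $I_2=0$ and a virial term $\mathcal N(\ell)$, and gives~\eqref{mod1}. After the regularization used above, $(\log\lambda)'=Y/b-1+O(\omega)\in[-2,-1/2]$. This improves~\eqref{boot}, and we obtain $T-t\asymp\lambda^2$ as in Steps~2 and~3 above. By~\eqref{st2}, $z_1$ moves by $O(\lambda)$ on each stage, so it converges. The support of $u(t)$ therefore shrinks to a point.
\end{proof}

\appendix
\section{Local well-posedness and kernel estimates}\label{sec.A}

We use the following classical facts on the porous medium equation
\begin{equation}\label{PME}
\partial_tu=\Delta u^m-\dv(u\mathbf b)
\end{equation}
with a given drift $\mathbf b\in L^\infty((0,T),W^{1,\infty})$, see \cite{BeHi,KiZh18,KiZh21} and the references therein.
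\begin{itemize}
\item For a non-negative $u_0\in C_c(\Rd)$, there is a unique bounded weak solution. It is non-negative and continuous, propagates with finite speed, and conserves mass. It is a limit of positive classical solutions to regularized problems, and $\|u(t)\|_\infty\le\|u_0\|_\infty\exp\int_0^t\|\dv\mathbf b\|_\infty$.
\item The comparison principle holds in local form. If $\bar u\ge0$ is a Lipschitz continuous supersolution in an open subset of space-time, then
\begin{equation*}
\partial_t(u-\bar u)_+\le\Delta(u^m-\bar u^m)_+-\dv\big((u-\bar u)_+\mathbf b\big)
\end{equation*}
there in the sense of distributions, and likewise for subsolutions.
\item A bounded non-negative weak solution in $(-1,0]\times B_3$ is H\"older continuous in $[-1/2,0]\times\bar B_2$. The exponent and the norm depend only on $d$, $m$, $\|u\|_\infty$ and $\|\mathbf b\|_\infty$ \cite{KiZh18}.
\end{itemize}

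\begin{proposition}\label{prop.A}
For non-negative data~\eqref{data}, the system~\eqref{DCI} has a unique maximal solution on some interval $[0,T)$, and $u$ is unbounded if $T<\infty$. Moreover, for $t\in[0,T)$,
\begin{equation}\label{diss}
\begin{gathered}
\mathcal L[u,v,w](t)+\int_0^t\mathcal D\le\mathcal L[u_0,v_0,w_0],\\
\mathcal D:=\int_{\{u>0\}}\frac{|\nabla u^m-u\nabla v|^2}u+2\|\partial_tv\|_{W^{1,2}}^2.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed set of all $g\in C([0,T_0],\dot H^{-1}(\Rd))$ with $0\le g\le2\|u_0\|_\infty$ and $\|g(t)\|_1\le M$. Given $g$, define $v$ by~\eqref{Duh} with $g$ in place of $u$, and let $u$ solve~\eqref{PME} with $\mathbf b=\nabla v$. Since
\begin{equation*}
\|v(t)\|_{W^{2,\infty}}\le C\big(\|v_0\|_{W^{2,\infty}}+\|w_0\|_\infty+t\|u_0\|_\infty\big),
\end{equation*}
the map $g\mapsto u$ preserves this set for small $T_0$. For two inputs $g$ and $\check g$, we test the difference of the equations with $(-\Delta)^{-1}(u-\check u)$ and use the monotonicity of $z\mapsto z^m$. This gives
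\begin{equation*}
\frac d{dt}\|u-\check u\|_{\dot H^{-1}}\le C\|\nabla^2v\|_\infty\|u-\check u\|_{\dot H^{-1}}+\|\check u\|_\infty\|\nabla(v-\check v)\|_2,
\end{equation*}
while $\|\nabla(v-\check v)(t)\|_2\le\int_0^t\|g-\check g\|_{\dot H^{-1}}$. The map is thus a contraction for a time $T_0$ depending only on $\|u_0\|_\infty+\|v_0\|_{W^{2,\infty}}+\|w_0\|_\infty$. Existence, uniqueness and the continuation criterion follow.

Linear parabolic theory gives $Av,\partial_tv\in C([0,T),L^2)\cap L^2_{loc}([0,T),W^{1,2})$. Testing $\partial_t^2v+2A\partial_tv+A^2v=u$ with $\partial_tv$ yields
\begin{equation*}
\frac12\frac d{dt}\big(\|\partial_tv\|_2^2+\|Av\|_2^2\big)+2\|\partial_tv\|_{W^{1,2}}^2=\int u\,\partial_tv.
\end{equation*}
Testing the regularized versions of~\eqref{PME} with $h(u)-v$ and using lower semicontinuity, we also have
\begin{equation*}
\Big[\frac{\|u\|_m^m}{m-1}-\int uv\Big]_0^t+\int_0^t\!\int_{\{u>0\}}\frac{|\nabla u^m-u\nabla v|^2}u\le-\int_0^t\!\int u\,\partial_tv.
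\end{equation*}
The sum of these two relations is~\eqref{diss}.
\end{proof}

Let $\mathcal G_r$ be the heat kernel, and let $G_k^\ell$ be the kernel of $(\ell^2-\Delta)^{-k}$, so that
\begin{equation*}
\nabla^nG_k^\ell=\frac1{(k-1)!}\int_0^\infty r^{k-1}e^{-\ell^2r}\,\nabla^n\mathcal G_r\,dr.
\end{equation*}
We use this formula as a definition when $\ell=0$ and $2k-n<d$. In particular, $G_1^0=E$ and $G_2^0=\Gamma$.

\begin{lemma}\label{lem.ker}
Let $d\ge5$, $\ell\ge0$ and $(k,n)\in\{(1,0),(2,0),(2,1),(3,2)\}$. Then
\begin{equation*}
|\nabla^nG_k^\ell(x)|\le C|x|^{2k-n-d},\qquad|\nabla^nG_k^\ell(x)-\nabla^nG_k^0(x)|\le C(\ell|x|)^{1/2}|x|^{2k-n-d}.
\end{equation*}
Moreover, $|\nabla G_2^\ell(x)-\nabla\Gamma(x)|\le C\ell^2|x|^{5-d}$.
\end{lemma}

\begin{proof}
The first two bounds follow from $|\nabla^n\mathcal G_r|\le Cr^{-(d+n)/2}e^{-|x|^2/(8r)}$ and $1-e^{-\ell^2r}\le(\ell^2r)^{1/4}$. The integrals converge because $2k-n+1/2<d$. For the last bound, we use instead $|\nabla\mathcal G_r|=|x|\mathcal G_r/(2r)$ and $1-e^{-\ell^2r}\le\ell^2r$, which give the majorant $\ell^2|x|\Gamma(x)/2$.
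\end{proof}

\end{document}
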